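# A virial identity for the critical Dirac δ-shell on a circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borrelli, Carimati and Fermi showed that, for the two-dimensional Dirac operator with a critical δ-shell interaction on a circle, the point $z_*$ of essential spectrum in the mass gap is not an eigenvalue but a limit of eigenvalues $z_k$. Their proof rests on ratio and Turán-type inequalities for Bessel functions. We give a short proof of their full theorem that uses none of these. Differentiating two quadratic expressions in an eigenfunction gives $0<(2k+1)(z_*-z_k)\le 4m$ and excludes eigenvalues at the thresholds $\pm m$. We also show that each angular momentum channel has exactly one eigenvalue in the gap.

## 1. The theorem

Fix $m,R>0$ and $\eta,\tau\in\mathbb R$ with $\eta^2-\tau^2=4$. In polar coordinates let $\Omega_+=\{r<R\}$, $\Omega_-=\{r>R\}$ and $\nu=(\cos\theta,\sin\theta)$. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. The operator $H$ in $L^2(\mathbb R^2;\mathbb C^2)$ acts on each of $\Omega_\pm$ as
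$$D=-i(\sigma_1\partial_x+\sigma_2\partial_y)+m\sigma_3 .$$
Its domain consists of those $\psi\in L^2$ for which $D\psi$ is square integrable on each of $\Omega_\pm$ and whose traces $\psi_\pm\in H^{-1/2}$ on the circle satisfy
$$-i(\nu\cdot\sigma)(\psi_+-\psi_-)=\tfrac12(\eta+\tau\sigma_3)(\psi_++\psi_-).\tag{1}$$

Behrndt, Holzmann, Ourmières-Bonafos and Pankrashkin [2, Theorem 1.2] proved that $H$ is self-adjoint and that
$$\sigma_{\rm ess}(H)=(-\infty,-m]\cup\{z_*\}\cup[m,\infty),\qquad z_*=-\frac{\tau}{\eta}\,m.\tag{2}$$
This does not say whether $z_*$ is an eigenvalue or whether eigenvalues accumulate there. Both questions are answered by the main result of Borrelli, Carimati and Fermi [1, Theorem 1.2], which we prove in a stronger form.

For $z\in(-m,m)$ put
$$\kappa=\sqrt{m^2-z^2},\qquad s=\sqrt{\frac{m-z}{m+z}},\qquad t=\kappa R .$$
The modified Bessel functions $I_j,K_j$ are evaluated at $t$ when no argument is shown.

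**Theorem.**

**(i)** *None of $z_*$, $m$, $-m$ is an eigenvalue of $H$.*

**(ii)** *For every $k\in\mathbb Z$ the equation*
$$\frac{(\eta-\tau)(m-z)\,I_{k+1}K_{k+1}}{(\eta+\tau)(m+z)\,I_kK_k}=1\tag{3}$$
*has exactly one solution $z_k\in(-m,m)$. The discrete spectrum of $H$ is $\{z_k:k\in\mathbb Z\}$, and*
$$0<(2k+1)(z_*-z_k)\le 4m.\tag{4}$$
*In particular, $z_k\to z_*$ as $k\to\pm\infty$.*

**(iii)** *The eigenspace of a discrete eigenvalue $z$ is spanned by the functions $\psi_k$ with $z_k=z$, where*
$$\psi_k=\frac{a_k}{\sqrt{2\pi}}\begin{pmatrix}I_k(\kappa r)\,e^{ik\theta}\\-is\,I_{k+1}(\kappa r)\,e^{i(k+1)\theta}\end{pmatrix}\ \text{ in }\Omega_+,\qquad
\psi_k=\frac{a_kc_k}{\sqrt{2\pi}}\begin{pmatrix}K_k(\kappa r)\,e^{ik\theta}\\ is\,K_{k+1}(\kappa r)\,e^{i(k+1)\theta}\end{pmatrix}\ \text{ in }\Omega_- .$$
*Here $a_k\neq0$ is a constant and*
$$c_k=\frac{(\eta-\tau)\sqrt{m-z}\;I_{k+1}-2\sqrt{m+z}\;I_k}{(\eta-\tau)\sqrt{m-z}\;K_{k+1}-2\sqrt{m+z}\;K_k},\tag{5}$$
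*with nonzero denominator. One has $\|\psi_k\|=1$ for*
$$a_k=\frac{\sqrt2}{R}\big(Q_k+s^2Q_{k+1}\big)^{-1/2},\qquad Q_j=I_j^2-I_{j-1}I_{j+1}+c_k^2\big(K_{j-1}K_{j+1}-K_j^2\big).\tag{6}$$

Formula (6) is that of [1], with the misprint $I_k(t_kR)$ read as $I_k(t_k)$.

### The previous proof

The only earlier proof I know is that of [1]; I refer to its arXiv version. It first derives (3) and then studies $f_k=I_{k+1}K_{k+1}/(I_kK_k)$ in three steps.

1. It excludes $z_*$ by Segura's inequality $I_{k+1}/I_k<K_k/K_{k+1}$ for $k\ge0$ [3].
2. It proves that $f_k$ is monotone in $t$ by combining this inequality with two Turán-type inequalities from Baricz [4], and deduces that $f_k\to1$ uniformly.
3. It intersects the graph of $f_k$ with one of two branches of an algebraic function, according to the sign of $\tau/\eta$.

The recent sharp bounds for $I_kK_k$ of Segura and Suzuki [5] could replace these inequalities, but the main work would still lie in a cited theorem.

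### What is new

We locate the eigenvalues directly from the differential equation. The Lemma in Section 3 uses only one-variable calculus and contains no special functions. It proves all of (i) and the convergence in (ii), for all signs of $k,\eta,\tau$ at once. Bessel functions enter afterwards, to write down the formulas and to see that (3) has a root.

The argument also gives more than [1]:

- The bound (4) holds for all $k$ and is independent of $R$.
- A root of (3) is obtained for every $k$, whereas [1, Proposition 2.1] is stated for large $|k|$.
- The root is unique, so the $z_k$ exhaust the discrete spectrum. This is left open in the remark following [1, Theorem 1.2].

The two derivative formulas in the Lemma are virial relations of a classical kind for the radial Dirac equation; see Shabaev [6]. The new step is to combine them with the critical transmission condition. Separation of variables, matching and normalization are standard and follow [1]; for δ-shells the method goes back to [7].

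### Facts used without proof

From [2] we use self-adjointness. We use (2) only to identify the discrete spectrum with the set of eigenvalues in $(-m,m)\setminus\{z_*\}$. We also use the following textbook facts, for $j\in\mathbb Z$ and $x>0$ [8, §§10.25, 10.27, 10.29, 10.30, 10.37].

- **(B1)** We have $Z_j'=\varepsilon Z_{j\pm1}\pm\frac jxZ_j$, where $\varepsilon=1$ for $Z=I$ and $\varepsilon=-1$ for $Z=K$.
- **(B2)** Both $I_j$ and $K_j$ are positive. The function $I_j(x)$ is $x^{|j|}$ times an entire function of $x^2$ and grows exponentially at infinity. The function $K_j$ is unbounded at $0$ and decays exponentially at infinity.
- **(B3)** As $x\to0$, $I_j(x)K_j(x)\to1/(2|j|)$ for $j\ne0$, and $I_0(x)K_0(x)\sim\log(1/x)$.

## 2. The radial problem

Put $\alpha=(\eta+\tau)/2$. Criticality means that $(\eta-\tau)/2=1/\alpha$, so
$$\alpha^2=\frac{\eta+\tau}{\eta-\tau},\qquad z_*=m\,\frac{1-\alpha^2}{1+\alpha^2}.\tag{7}$$

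In polar coordinates,
$$D=\begin{pmatrix}m&e^{-i\theta}(-i\partial_r-r^{-1}\partial_\theta)\\ e^{i\theta}(-i\partial_r+r^{-1}\partial_\theta)&-m\end{pmatrix},\qquad \nu\cdot\sigma=\begin{pmatrix}0&e^{-i\theta}\\e^{i\theta}&0\end{pmatrix}.$$
Hence $H$ commutes with the rotations $\psi\mapsto\operatorname{diag}(1,e^{-i\phi})\,\psi(r,\theta+\phi)$. Every eigenspace is therefore the orthogonal sum of its intersections with the *channels* $k\in\mathbb Z$, where channel $k$ consists of the functions
$$\psi=\frac1{\sqrt{2\pi}}\begin{pmatrix}u(r)\,e^{ik\theta}\\-i\,w(r)\,e^{i(k+1)\theta}\end{pmatrix},\qquad \|\psi\|^2=\int_0^\infty\big(|u|^2+|w|^2\big)\,r\,dr .$$

Write $p=m-z$ and $q=m+z$. In channel $k$, for $r\neq0,R$, the equation $D\psi=z\psi$ reads
$$ru'=ku+qrw,\qquad rw'=pru-(k+1)w.\tag{8}$$
This system is regular at $R$, so solutions extend smoothly to $R$ from either side and the traces are ordinary boundary values. Subscripts $+$ and $-$ will denote limits at $R$ from inside and outside. Condition (1) becomes
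$$w_--w_+=\alpha(u_++u_-),\qquad w_-+w_+=\alpha(u_+-u_-),$$
that is,
$$w_-=\alpha u_+,\qquad w_+=-\alpha u_- .\tag{9}$$

Call $(u,w)$ a *mode* if it is a nonzero solution of (8) and (9) that is bounded near $0$ and lies in $L^2(r\,dr)$. An eigenfunction satisfies $\Delta\psi=(m^2-z^2)\psi$ in the disk, so it is smooth at the origin. Thus every eigenfunction in a channel gives a mode. Since (8) and (9) have real coefficients, the real or the imaginary part of a mode is again a mode.

## 3. The virial identity

**Lemma.** *Let $z\in[-m,m]$, and let $(u,w)$ be a real mode in channel $k$. Then*
$$0<(2k+1)(z_*-z)\le4m,\qquad z\ne\pm m,\qquad u_+^2\ne u_-^2 .$$

**Proof.** Put $n=2k+1$, which is never zero, and
$$\rho=pu^2+qw^2\ge0,\qquad N=u_+^2+w_+^2+u_-^2+w_-^2=(1+\alpha^2)(u_+^2+u_-^2).$$
We have $N>0$, since a solution of (8) with zero data at $R$ vanishes. Also $\rho\not\equiv0$. Otherwise, as $p+q>0$, one of $u,w$ would vanish identically, and (9) would give $N=0$.

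Consider
$$F=ruw,\qquad G=r(pu^2-qw^2).$$
By (8),
$$\begin{aligned}
F'&=uw+w(ku+qrw)+u\big(pru-(k+1)w\big)=r\rho,\\
G'&=pu^2-qw^2+2pu(ku+qrw)-2qw\big(pru-(k+1)w\big)=n\rho .
\end{aligned}$$
Both $F$ and $G$ tend to $0$ at the origin. They also tend to $0$ at infinity, being monotone and integrable on $(R,\infty)$. In particular,
$$G(r)=n\int_0^r\rho\quad(r<R),\qquad G(r)=-n\int_r^\infty\rho\quad(r>R).\tag{10}$$

At the circle, (9) gives
$$F_+=-F_-,\qquad G_\pm=R\big(pu_\pm^2-\alpha^2qu_\mp^2\big).\tag{11}$$
By (10) we have $G_+-G_-=n\int_0^\infty\rho\neq0$, so $u_+^2\ne u_-^2$. The first relation in (11) says that
$$\int_0^R r\rho\,dr=\int_R^\infty r\rho\,dr.\tag{12}$$
By (7), $p-\alpha^2q=(1+\alpha^2)(z_*-z)$. Computing $G_++G_-$ from (11) and from (10) therefore gives
$$RN(z_*-z)=n\Big(\int_0^R\rho\,dr-\int_R^\infty\rho\,dr\Big).$$
Multiply by $R$ and subtract $n\big(\int_0^Rr\rho\,dr-\int_R^\infty r\rho\,dr\big)$, which is zero by (12). The result is
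$$\boxed{\;R^2N\,(z_*-z)=n\int_0^\infty|R-r|\,\rho\,dr.\;}\tag{13}$$
The integral is positive, so $n(z_*-z)>0$.

*The upper bound.* By (10) and Tonelli's theorem, the right side of (13) has absolute value $\int_0^\infty|G|\,dr$. Using $|G|\le r\rho$, then (12), then (10), we obtain
$$R^2N|z_*-z|\le\int_0^\infty r\rho\,dr=2\int_0^Rr\rho\,dr\le2R\int_0^R\rho\,dr=\frac{2R\,|G_+|}{|n|}.$$
Since $0\le p,q\le2m$, we have $|G_+|\le2mRN$. Hence $|n|\,|z_*-z|\le4m$.

*The thresholds.* If $z=m$, then $\rho=2mw^2$, and by (8) $w$ is a multiple of $r^{-k-1}$ on each side of $R$. If $z=-m$, then $\rho=2mu^2$, and $u$ is a multiple of $r^k$ on each side. In either case $r\rho$ is, on each side, a multiple of the same power of $r$. No power is integrable on both $(0,R)$ and $(R,\infty)$, so one side of (12) vanishes. Then both sides vanish, contradicting $\rho\not\equiv0$. ∎

## 4. Proof of the Theorem

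By Section 2, every eigenvalue has a real mode in some channel. So the Lemma proves (i). From now on fix $k\in\mathbb Z$ and let $|z|<m$.

**The eigenvalue equation.** By (B1), system (8) has the solutions
$$\big(I_k(\kappa r),\,sI_{k+1}(\kappa r)\big)\qquad\text{and}\qquad\big(K_k(\kappa r),\,-sK_{k+1}(\kappa r)\big).$$
By (B2) they are independent, and a mode must equal $A$ times the first for $r<R$ and $B$ times the second for $r>R$, for constants $A,B$.

Conversely, by (B2), the function $\psi$ built from any such pair is smooth at the origin and square integrable. It solves $D\psi=z\psi$ in $\Omega_\pm$, so it lies in $\ker(H-z)$ exactly when (9) holds:
$$\alpha I_k\,A+sK_{k+1}\,B=0,\qquad sI_{k+1}\,A+\alpha K_k\,B=0.\tag{14}$$
The determinant vanishes exactly when $s^2I_{k+1}K_{k+1}=\alpha^2I_kK_k$. By (7), this is equation (3). The solutions of (14) are then given by
$$B=cA,\qquad c=-\frac{\alpha I_k}{sK_{k+1}}.\tag{15}$$

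**Existence of a root.** The left side of (3) is continuous and positive on $(-m,m)$. At both endpoints $t\to0$, so by (B3) the quotient $I_{k+1}K_{k+1}/(I_kK_k)$ and its reciprocal are $O(\log(1/t))$. The factor $(m-z)/(m+z)$ is comparable to $t^2$ as $z\to m$ and to $t^{-2}$ as $z\to-m$. Thus the left side of (3) tends to $0$ at $m$ and to $+\infty$ at $-m$. It therefore takes the value $1$.

**Uniqueness of the root.** We use the familiar argument that functions with the same signs cannot be orthogonal. Take $A=1$. By (15), $c$ has the sign of $-\alpha$ at every root. So the modes $(u,w)$ and $(\tilde u,\tilde w)$ of any two roots satisfy $u\tilde u+w\tilde w>0$ for all $r\ne0,R$. The two eigenfunctions are not orthogonal, and self-adjointness forces the roots to coincide.

Hence the eigenvalues in $(-m,m)$ are exactly the numbers $z_k$, $k\in\mathbb Z$. The Lemma gives (4), and by (2) these numbers form the discrete spectrum. This proves (ii). It also proves the description of the eigenspaces in (iii), with $a_k=A$ and $c_k=c$. It remains to check (5) and (6).

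**Formula (5).** Take $A=1$ and subtract the two equations in (14):
$$c\,(sK_{k+1}-\alpha K_k)=sI_{k+1}-\alpha I_k .$$
The right side equals $w_+-\alpha u_+=-\alpha(u_-+u_+)$, which is nonzero by the Lemma. So $sK_{k+1}-\alpha K_k\neq0$, and we may divide by it. Multiplying numerator and denominator by $2\sqrt{m+z}/\alpha$ gives (5), since $2/\alpha=\eta-\tau$.

**Formula (6).** For $Z=I$ or $K$, as a function of $x$, (B1) gives
$$(x^2Z_{j-1}Z_{j+1})'=\varepsilon x^2Z_j(Z_{j+1}+Z_{j-1})=2x^2Z_jZ_j'.$$
Hence $\frac12x^2(Z_j^2-Z_{j-1}Z_{j+1})$ is a primitive of $xZ_j^2$; this is Lommel's integral. The primitive vanishes at $0$ for $Z=I$ and at infinity for $Z=K$. Therefore
$$\int_0^RI_j(\kappa r)^2\,r\,dr+c_k^2\int_R^\infty K_j(\kappa r)^2\,r\,dr=\frac{R^2}2\,Q_j .$$
So $\|\psi_k\|^2=\frac12R^2|a_k|^2\,(Q_k+s^2Q_{k+1})$, which gives (6). ∎

## 5. A remark on multiplicity

This section is not needed for the Theorem. Each $z_k$ is simple within its channel. Neither the Theorem nor [1, Theorem 1.2] asserts that different channels have different eigenvalues. In fact, for every $m$ and every critical pair $(\eta,\tau)$ there is a radius $R$ with $z_0=z_1$.

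To see this, let $f_k=I_{k+1}K_{k+1}/(I_kK_k)$. By (B3), $f_0-f_1\to-\frac12$ as $t\to0$. As $t\to\infty$, the expansion [8, (10.40.6)]
$$I_jK_j=\frac1{2t}\Big(1-\frac{4j^2-1}{8t^2}+O(t^{-4})\Big)$$
gives $f_0-f_1=t^{-2}+O(t^{-4})$, which is eventually positive. So $f_0(t_0)=f_1(t_0)$ for some $t_0>0$.

Choose $z\in(-m,m)$ with $(m-z)f_0(t_0)=\alpha^2(m+z)$, and put $R=t_0/\sqrt{m^2-z^2}$. Then $z$ solves (3) for both $k=0$ and $k=1$. The word "simple" in the abstract of [1] should therefore be read channel by channel.
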